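\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathfrak A}
\newcommand{\M}{\mathcal M}
\newcommand{\et}{\tilde e}
\newcommand{\ex}{\mathrm e}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Steady States of conservative-in-the-mean\\ Inelastic Maxwell Models: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carrillo, Cordier and
Toscani on the Boltzmann equation for Maxwell molecules with a random
restitution coefficient: existence, uniqueness, stability, Gevrey regularity
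and over-populated tails of the steady state. Regularity follows from bounding
a parabola by one of its tangent lines. Existence follows from a single
integration of the equation in Fourier variables. The same integration gives
the exact condition under which an isotropic steady state of unit temperature
exists, and shows that such a condition, omitted from the original statement,
is needed.
\end{abstract}

\section{Introduction}

In this paper we return to the granular gas studied by Carrillo, Cordier and
Toscani \cite{CCT}, in which a collision may lose or gain energy but conserves
it on average. Their main theorem says that the gas relaxes to a unique steady
state, that this state is smooth, and that its fourth moment is infinite for
suitable laws of the restitution coefficient. In the arXiv numbering of
\cite{CCT} it consists of Corollary 5.7, Theorem 5.11, Lemma 5.13 and
Corollary 5.14. We collect these statements in Theorem~\ref{main}.

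Inelastic Maxwell models go back to Bobylev, Carrillo and Gamba \cite{BCG00}.
A random restitution coefficient that conserves the mean energy was considered
for hard spheres by Barrat, Trizac and Fuchs \cite{BTF}. The proof in
\cite{CCT} draws on three sources. Existence is referred to the contraction
method of Bisi, Carrillo and Toscani \cite{BCT}. Regularity combines the
monotone iteration of Bobylev and Cercignani \cite{BC} with a splitting of
frequencies due to Desvillettes, Furioli and Terraneo \cite{DFT}; the resulting
supersolution is checked in four cases, two of which need a further splitting
of the probability space. The tails come from the fourth-moment computation of
Bolley and Carrillo \cite{BoCa}.

Later work treats such steady states as fixed points of smoothing
transformations. Bassetti and Matthes \cite{BM} developed this approach in
several dimensions; see also \cite{BLM} for infinite energy. Buraczewski,
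Damek, Mentemeier and Mirek \cite{BDMM} used renewal theory to study exact tail
asymptotics, a finer question that neither \cite{CCT} nor this paper addresses.
For scalar smoothing transformations, the sharp criteria for existence and for
finiteness of moments are due to Kahane and Peyri\`ere \cite{KP}, Biggins
\cite{Bi}, and Durrett and Liggett \cite{DL}. Lyons \cite{Ly} gave a short
proof of the existence criterion by a change of measure on random trees.

Our proof uses none of these results. We keep from \cite{BC,CCT} the iteration
that starts at the Maxwellian, and from \cite{DFT,CCT} the distinction between
low and high frequencies. Beyond calculus and the convergence theorems for
integrals, Theorem~\ref{main} needs only L\'evy's continuity theorem and the
law of large numbers.

Section~\ref{model} describes the model and states the theorem.
Section~\ref{large} proves it, treating in turn the Fourier metrics, existence
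and regularity, and the tails. Section~\ref{arb}, which the main proof does not
use, deals with the stationary integral equation when finite energy is not
required.

To sum up, the simplification lies in two lemmas. Lemma~\ref{barrier} replaces
the supersolution analysis by one chain of inequalities with an explicit
constant; we do not know of an earlier use of this argument.
Lemma~\ref{identity} settles existence and non-existence together, without
trees, martingales or a complete metric space. It is a Fourier analogue of
Kahane's argument in \cite{KP}, which bounds an interaction term from below,
and its change of variables is the one in Frullani's integral and in Goldie's
formula for tail constants \cite{Go}. The stability and moment estimates are
adaptations of known arguments, credited where they occur.

\section{The model and its Fourier form}
\label{model}

\subsection{Collisions with random restitution}

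Let $\et\ge0$ be a random variable with $\av{\et}=e$ and $\av{\et^2}=1$, and
let $\sigma$ be uniform on $S^2$ and independent of $\et$. Brackets denote the
mean over both. With $z=(1+\et)/2$ we have $\av z=\av{z^2}=(1+e)/2$, and the
collision rule of \cite{CCT} reads
\[
 v'=v-\frac z2\,\big(u-|u|\sigma\big),\qquad u=v-w .
\]
For a probability measure $f$ on $\rr^3$, let $Q^+(f)$ be the law of $v'$ when
$v$ and $w$ have law $f$ and $v,w,\et,\sigma$ are independent. The Boltzmann
equation $\partial_tf=Q^+(f)-f$ is understood in the form
\begin{equation}\label{BE}
 f(t)=\ex^{-t}f_0+\int_0^t\ex^{\tau-t}\,Q^+(f(\tau))\,d\tau .
\end{equation}
Since $Q^+$ is Lipschitz in total variation, \eqref{BE} has exactly one
solution among probability measures, the limit of the Picard iterates started
from $f(t)\equiv f_0$. Steady states are the fixed points of $Q^+$.

For fixed $k$ and $u$, the variables $|u|\,k\cdot\sigma$ and
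$|k|\,u\cdot\sigma$ have the same law. Hence
\begin{equation}\label{law}
 k\cdot v'\ \overset{\rm law}{=}\ k_+\cdot v+k_-\cdot w,\qquad
 k_-=\frac z2\,(k-|k|\sigma),\quad k_+=k-k_- .
\end{equation}
For the Fourier transform $\hat f(k)=\int\ex^{-ik\cdot v}\,df(v)$ this is
Bobylev's identity \cite{BCG00},
\[
 \widehat{Q^+(f)}(k)=\big\langle\hat f(k_-)\hat f(k_+)\big\rangle .
\]
Put $a=|k_-|/|k|$ and $b=|k_+|/|k|$. The variable
$s=\frac12(1-\sigma\cdot k/|k|)$ is uniform on $[0,1]$, and
\begin{equation}\label{ab}
 a^2=z^2s,\qquad b^2=1-s+(1-z)^2s .
\end{equation}
So the law of $(a,b)$ does not depend on $k$. From \eqref{ab} and $k_-+k_+=k$,
\begin{equation}\label{H}
 a,b>0\ \text{ almost surely},\qquad a+b\ge1,\qquad \av{a^2+b^2}=1 .
\end{equation}
On isotropic measures, $\hat f(k)=\psi(|k|)$, the operator $Q^+$ acts as
\[
 R\psi(x)=\av{\psi(ax)\,\psi(bx)},\qquad x\ge0 .
\]
It commutes with dilations and preserves the order of nonnegative functions.

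Suppose that $f$ has zero mean and finite temperature
$\theta=\frac13\int|v|^2\,df$. Then $\int(k\cdot v)^2\,df=\theta|k|^2+q(k)$,
where $q$ is a quadratic form of trace zero. As $\av\sigma=0$ and
$\av{q(\sigma)}=0$, \eqref{law} shows that $Q^+(f)$ has zero mean and
\[
 \int(k\cdot v)^2\,dQ^+(f)
 =\theta|k|^2+\av{\tfrac{z^2}4+\big(1-\tfrac z2\big)^2}q(k)
 =\theta|k|^2+\frac{3-e}4\,q(k).
\]
Let $\M$ be the set of probability measures with zero mean and unit
temperature. If $f_0\in\M$, the Picard iterates stay in $\M$, so $f(t)$ has
zero mean and temperature at most one. Taking second moments in \eqref{BE} then
gives
\begin{equation}\label{pressure}
 f(t)\in\M,\qquad q_t=\ex^{-(1+e)t/4}\,q_0 .
\end{equation}

\subsection{Fourier metrics and the main theorem}

We measure distances by the metrics of Gabetta, Toscani and Wennberg \cite{GTW},
\[
 d_p(f,g)=\sup_{k\ne0}\frac{|\hat f(k)-\hat g(k)|}{|k|^p}\in[0,\infty].
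\]
The behavior of solutions is governed by
\[
 \A(\alpha)=\av{a^{2+\alpha}+b^{2+\alpha}},\qquad
 \Lambda=\av{a^2\log a+b^2\log b}\in(-\infty,+\infty].
\]
The function $\A$ is that of \cite{CCT}. Since $y^\alpha\ge1+\alpha\log y$, we
have $\A(\alpha)\ge1+\alpha\Lambda$. In particular, \emph{$\Lambda<0$ whenever
$\A(\alpha)<1$ for some $\alpha>0$.}

\begin{theorem}\label{main}
Equation \eqref{BE} has an isotropic steady state $f_\infty\in\M$ if and only
if $\Lambda<0$. In that case the following hold.
\begin{enumerate}
\item[i)] {\bf Uniqueness and stability.} For every $f_0\in\M$,
$d_2(f(t),f_\infty)\to0$ as $t\to\infty$. Thus $f_\infty$ is the only steady
state in $\M$. For every $\alpha>0$ with $\A(\alpha)<\infty$,
\begin{equation}\label{rate}
 d_{2+\alpha}(f(t),f_\infty)\le
 \ex^{-(1-\A(\alpha))t}\,d_{2+\alpha}(f_0,f_\infty),\qquad t\ge0 .
\end{equation}
\item[ii)] {\bf Regularity.} There are $\kappa,\mu,\rho>0$ such that
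\[
 0<\hat f_\infty(k)\le\ex^{-\kappa|k|^2}\ \text{ for }|k|\le\rho,\qquad
 0<\hat f_\infty(k)\le\ex^{-\mu|k|}\ \text{ for }|k|\ge\rho .
\]
\item[iii)] {\bf Tails.} For $\alpha>0$, the moment
$\int|v|^{2+\alpha}\,df_\infty$ is finite if and only if $\A(\alpha)<1$. If
$\A(\alpha)<1$ and $f_0\in\M$ has a finite moment of order $2+\alpha$, that
moment of $f(t)$ is bounded uniformly in time.
\end{enumerate}
\end{theorem}

The results of \cite{CCT} on tails are contained in the case $\alpha=2$ of
iii). Existence is stated there without any restriction on $\et$, although the
contraction argument needs $\A(\alpha)<1$ for some $\alpha>0$.
Remark~\ref{example} shows that the unrestricted statement is false.
Theorem~\ref{main} covers every case in which it is true.

\section{Large time behavior and steady states}
\label{large}

\subsection{Decay of Fourier metrics}

We compare the equation with a linear one, as Bobylev, Cercignani and Gamba do
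\cite{BCG09}. The linear operator is then read as a random walk, as in
\cite{DL}.

\begin{proposition}\label{stability}
If $\Lambda<0$ and $f_\infty\in\M$ is an isotropic steady state, then assertion
{\rm i)} holds.
\end{proposition}

\begin{proof}
For $x>0$ set
\[
 \omega_t(x)=\sup_{0<|k|\le x}\frac{|\hat f(t,k)-\hat f_\infty(k)|}{|k|^2},
 \qquad P\omega(x)=\av{a^2\omega(ax)+b^2\omega(bx)} .
\]
By Taylor's formula, $\omega_t\le2$ and
$\omega_t(0+)=\frac12\max_{|k|=1}|q_t(k)|$. Fourier transforms of probability
measures are bounded by one, so Bobylev's identity and \eqref{BE} give
$\ex^t\omega_t\le\omega_0+\int_0^tP(\ex^\tau\omega_\tau)\,d\tau$. The operator
$P$ is positive and $P1=1$, so we may iterate:
\begin{equation}\label{poisson}
 \omega_t\le\ex^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,P^n\omega_0 .
\end{equation}
Now $\omega_0(x)\le d_{2+\alpha}(f_0,f_\infty)\,x^\alpha$ and
$Px^\alpha=\A(\alpha)x^\alpha$. This proves \eqref{rate}.

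Since $P1=1$, we can write $P\omega(x)=\E\,\omega(\xi x)$ for a positive random
variable $\xi$, and $\E\log\xi=\Lambda<0$. By the law of large numbers, a
product of $n$ independent copies of $\xi$ tends to zero almost surely. Hence
$P^n\omega_0(x)\to\omega_0(0+)$, and \eqref{poisson} gives
$\limsup_{t\to\infty}\omega_t(x)\le\omega_0(0+)$. Starting at time $T$ instead,
we get the bound $\omega_T(0+)$, which tends to zero as $T\to\infty$ by
\eqref{pressure}. So $\omega_t(x)\to0$ for every $x$. It remains to note that
$d_2(f(t),f_\infty)\le\max\{\omega_t(x),2/x^2\}$.
\end{proof}

\subsection{Existence and regularity of the isotropic steady state}

The two lemmas and the proposition of this subsection hold for any random pair
$(a,b)$ satisfying \eqref{H}. For a function $\psi\le1$, write $\chi=1-\psi$
and
\[
 J(\psi)=\av{\int_0^\infty\chi(ax)\,\chi(bx)\,\frac{dx}{x^3}} .
\]

\begin{lemma}\label{identity}
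Let $\psi$ be the characteristic function of a symmetric real random variable
of variance one. Then $0<J(\psi)<\infty$ and
\begin{equation}\label{key}
 \lim_{\delta\to0}\int_\delta^\infty\big(R\psi-\psi\big)(x)\,\frac{dx}{x^3}
 =\frac\Lambda2+J(\psi).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le\chi(x)\le\min\{2,x^2/2\}$, and $\chi(x)/x^2\to1/2$ as $x\to0$. So
$J(\psi)>0$, and $2\chi(ax)\chi(bx)\le\chi(ax)^2+\chi(bx)^2$ gives
$2J(\psi)\le\int_0^\infty\chi^2x^{-3}\,dx<\infty$. Since $\av{a^2+b^2}=1$,
\[
 (R\psi-\psi)(x)=\av{a^2\chi(x)-\chi(ax)}+\av{b^2\chi(x)-\chi(bx)}
 +\av{\chi(ax)\chi(bx)} .
\]
A change of variables gives
\[
 \int_\delta^\infty\big(a^2\chi(x)-\chi(ax)\big)\frac{dx}{x^3}
 =a^2\int_\delta^{a\delta}\frac{\chi(x)}{x^2}\,\frac{dx}x .
\]
The right side lies between $0$ and $\frac12a^2\log a$, and tends to the latter
as $\delta\to0$. Its mean therefore tends to $\frac12\av{a^2\log a}$, by
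dominated convergence, or by Fatou's lemma if this mean is infinite. The same
holds for $b$.
\end{proof}

For regularity we use the slack in the inequality $a+b\ge1$. Put
\[
 D=\min\{a+b-1,\,1\},\qquad\gamma=\av D .
\]
Then $0<\gamma\le1$, because $\av{(a+b)^2}=1+2\av{ab}>1$. In the next proof
this slack gains a term of order $\mu$, while the low frequencies cost only a
term of order $\mu^2$.

\begin{lemma}\label{barrier}
Let $0<\kappa\le1$ and $0<\mu\le\kappa\gamma$. If $\psi\ge0$ is measurable and
\begin{equation}\label{gevrey}
 \psi(x)\le\ex^{-\kappa x^2}\ \text{ for }0\le x\le1,\qquad
 \psi(x)\le\ex^{-\mu x}\ \text{ for }x\ge1,
\end{equation}
then $R\psi(x)\le\ex^{-\mu x}$ for $x\ge1$.
\end{lemma}

\begin{proof}
Since $-\kappa x^2\le\mu^2/(4\kappa)-\mu x$, we have
$\psi(x)\le\ex^{\mu^2/(4\kappa)-\mu x}$ for all $x\ge0$. For $x\ge1$ we have
$(a+b)x\ge x+D$. Using $\ex^{-y}\le1-y/2$ on $[0,1]$, we obtain
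\[
 \ex^{\mu x}R\psi(x)\le\ex^{\mu^2/(2\kappa)}\av{\ex^{-\mu D}}
 \le\ex^{\mu\gamma/2}\Big(1-\frac{\mu\gamma}2\Big)\le1 . \qedhere
\]
\end{proof}

\begin{proposition}\label{iteration}
Let $\Lambda<0$ and $\phi_0(x)=\ex^{-x^2/2}$. The iterates $\phi_n=R^n\phi_0$
increase to a positive nonincreasing solution of $\phi=R\phi$. It is the
characteristic function of a symmetric random variable of variance
$\theta\in(0,1]$, and it satisfies \eqref{gevrey} for some $\kappa>0$ and
$\mu=\kappa\gamma$.
\end{proposition}

\begin{proof}
If $\psi$ is the characteristic function of $X$, then $R\psi$ is that of
$aX+bX'$, where $X'$ is a copy of $X$ and $X$, $X'$, $(a,b)$ are independent.
So every $\phi_n$ satisfies the hypothesis of Lemma~\ref{identity}. It is also
positive and nonincreasing. Jensen's inequality gives $\phi_1\ge\phi_0$. Hence
$\phi_n$ increases to a limit $\phi\le1$, and $\phi=R\phi$.

As $R\phi_n\ge\phi_n$, identity \eqref{key} gives $J(\phi_n)\ge-\Lambda/2$.
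Since $J(\phi_0)<\infty$, dominated convergence yields
$J(\phi)\ge-\Lambda/2>0$, so $\phi\not\equiv1$. The bounds
$\phi_0\le\phi\le1$ make $\phi$ continuous at zero. By L\'evy's theorem it is
the characteristic function of a symmetric variable, whose variance $\theta$ is
positive and, by Fatou's lemma, at most one.

The function $(1-\phi(x))/x^2$ tends to $\theta/2$ at zero. It is continuous on
$(0,1]$, and positive there because $\phi$ is nonincreasing. Let
$\kappa\in(0,\frac12]$ be its infimum on $(0,1]$, and let $\mu=\kappa\gamma$.
Then $\phi_n\le\phi\le\ex^{-\kappa x^2}$ on $[0,1]$ for all $n$, and
$\phi_0\le\ex^{-\mu x}$ on $[1,\infty)$. By Lemma~\ref{barrier} and induction,
the last bound holds for every $\phi_n$, and hence for $\phi$.
\end{proof}

\begin{corollary}\label{existence}
An isotropic steady state $f_\infty\in\M$ exists if and only if $\Lambda<0$,
and it then satisfies {\rm i)} and {\rm ii)}.
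\end{corollary}

\begin{proof}
If such a state exists, apply \eqref{key} to the characteristic function of its
first marginal. The left side vanishes, so $\Lambda=-2J<0$.

Conversely, let $\Lambda<0$. Let $g_0$ be the standard Maxwellian and
$g_{n+1}=Q^+(g_n)$, so that $\hat g_n(k)=\phi_n(|k|)$. By
Proposition~\ref{iteration} and L\'evy's theorem, $g_n$ converges weakly to an
isotropic steady state of temperature $\theta$. Its dilate
$\hat f_\infty(k)=\phi(|k|/\sqrt\theta)$ is a steady state in $\M$. It
satisfies ii) with $\rho=\sqrt\theta\le1$, and i) by
Proposition~\ref{stability}.
\end{proof}

\subsection{Moments and fat tails}

The criterion in iii) is the analogue of that of Kahane and Peyri\`ere
\cite{KP}; Matthes and Toscani \cite{MT} use it for wealth distributions. As in
those works, we compare the power of a sum with the sum of the powers.

\begin{proposition}\label{tails}
If $\Lambda<0$, then assertion {\rm iii)} holds.
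\end{proposition}

\begin{proof}
Put $p=2+\alpha$. Let $X$ be one component of a velocity with law $f_\infty$,
and suppose that $\E|X|^p<\infty$. By stationarity and symmetry, $X$ has the
law of both $aX+bX'$ and $aX-bX'$. Since $y\mapsto y^{p/2}$ is convex and
strictly superadditive on $(0,\infty)$,
\[
 \E|X|^p=\E\,\frac{|aX+bX'|^p+|aX-bX'|^p}2
 \ge\E\big(a^2X^2+b^2X'^2\big)^{p/2}>\A(\alpha)\,\E|X|^p .
\]
The last inequality is strict because $abXX'\ne0$ with positive probability.
Hence $\A(\alpha)<1$.

Conversely, let $\A(\alpha)<1$. For $f\in\M$ put
$m(f)=\sup_{|k|=1}\int|k\cdot v|^p\,df$. The mean value theorem gives, with
$C=p\,2^{p-1}$,
\[
 |x+y|^p\le|x|^p+|y|^p+C\big(|x|^{p-1}|y|+|x||y|^{p-1}\big).
\]
Apply this to \eqref{law}. For a unit vector $n$ we have
$\int|n\cdot v|\,df\le\sqrt3$ and $\int|n\cdot v|^{p-1}\,df\le m(f)^{1-1/p}$.
Also $a^{p-1}b+ab^{p-1}\le a^p+b^p$. Therefore
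\[
 m(Q^+(f))\le\A(\alpha)\big(m(f)+\sqrt3\,C\,m(f)^{1-1/p}\big).
\]
So for every large $K$, the convex set $\{f\in\M:m(f)\le K\}$ is invariant
under $Q^+$. If $K\ge m(g_0)$ it contains all the $g_n$, and if $K\ge m(f_0)$
it contains all the Picard iterates of \eqref{BE}. Fatou's lemma gives
$m(f_\infty)<\infty$ and $\sup_tm(f(t))\le K$, respectively.
\end{proof}

This completes the proof of Theorem~\ref{main}. By iii) and Taylor's formula,
the right side of \eqref{rate} is finite if $0<\alpha\le1$, $\A(\alpha)<1$, and
$f_0$ has unit pressure tensor ($q_0=0$) and a finite moment of order
$2+\alpha$.

\begin{remark}\label{example}
Both fat tails and non-existence occur in a family of laws considered in
\cite{CCT}. Let $\et=1/e$ with probability $e^2$, and $\et=0$ otherwise.

For $e=1/3$, the pair $(a^2,b^2)$ equals $(4s,1)$ with probability $1/9$ and
$(s/4,1-3s/4)$ with probability $8/9$. Integrating in $s$,
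\[
 \A(1)=\frac19\cdot\frac{21}5+\frac89\cdot\frac{17}{30}=\frac{131}{135},\qquad
 \A(2)=\frac19\cdot\frac{19}3+\frac89\cdot\frac{11}{24}=\frac{10}9 .
\]
So the steady state exists, its third moment is finite, and its fourth is
infinite.

On the other hand, \eqref{ab} gives
$\av{a^2\log a}=\frac12\av{z^2(\log z-\frac14)}$. As $z=(1+e)/(2e)$ with
probability $e^2$, this tends to $+\infty$ when $e\to0$, while $b^2\log b$ is
bounded below. For small $e$ we thus have $\Lambda>0$, and there is no
isotropic steady state of unit temperature.
\end{remark}

\section{The integral equation for arbitrary weights}
\label{arb}

Theorem 5.11 of \cite{CCT} is proved for the steady state of unit temperature.
Its wording, however, asks only for a nontrivial solution of $\psi=R\psi$ with
the Gevrey bounds, and allows any pair satisfying \eqref{H}. (Its hypothesis
that $a$ and $b$ are small with small probability amounts to $a,b>0$ almost
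surely.) Proposition~\ref{iteration} gives such a solution when $\Lambda<0$.
For completeness we remove this restriction, by a change of exponent and an
approximation of the kind used in \cite{DL}.

\begin{proposition}
For every pair $(a,b)$ satisfying \eqref{H}, the equation $\psi=R\psi$ has a
continuous solution $\psi\ge0$ with $\psi(0)=1$ that satisfies \eqref{gevrey}
with $\kappa=1$ and $\mu=\gamma/2$.
\end{proposition}

\begin{proof}
For $0<\varepsilon\le1/2$, let $(a_\varepsilon,b_\varepsilon)$ equal
$(\frac12,\frac12)$ on an independent event of probability $\varepsilon$, and
$(a,b)$ otherwise. Let $R_\varepsilon$ be the corresponding operator. The
convex function $r\mapsto\av{a_\varepsilon^r+b_\varepsilon^r}$ exceeds one at
$r=1$ and is less than one at $r=2$. So it equals one, with negative
derivative, at some $r\in(1,2)$. Proposition~\ref{iteration} therefore applies
to $(a_\varepsilon^{r/2},b_\varepsilon^{r/2})$ in the variable $x^{r/2}$. It
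shows that, for any $c>0$, the functions $R_\varepsilon^n[\ex^{-cx^r}]$
increase to a continuous nonincreasing fixed point
$\psi_\varepsilon\not\equiv1$ of $R_\varepsilon$.

The limit of $\psi_\varepsilon$ at infinity solves $\ell=\ell^2$, so it is
zero. Changing $c$ dilates $\psi_\varepsilon$, so we may arrange that
$\psi_\varepsilon(1)=\ex^{-1}$. Then $c\ge1$, and $\ex^{-cx^r}\le\ex^{-x}$ for
$x\ge1$. Moreover $\psi_\varepsilon$ is log-convex as a function of $x^2$,
because $\ex^{-cx^r}$ is, and products, means and limits preserve this
property. Hence $\psi_\varepsilon\le\ex^{-x^2}$ on $[0,1]$. The proof of
Lemma~\ref{barrier} uses only $a+b\ge1$ and $\gamma>0$, so the lemma applies to
$R_\varepsilon$ with the constant $(1-\varepsilon)\gamma\ge\gamma/2$. Induction
on $n$ gives $\psi_\varepsilon\le\ex^{-\gamma x/2}$ for $x\ge1$.

By Helly's selection theorem, $\psi_\varepsilon$ converges pointwise along some
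sequence $\varepsilon\to0$. The limit $\psi$ is nonincreasing and satisfies
\eqref{gevrey}, $\psi(0)=1$ and $\psi(1)=\ex^{-1}$. It solves $\psi=R\psi$,
because $|R_\varepsilon\psi_\varepsilon-R\psi_\varepsilon|\le\varepsilon$. It
is convex in $x^2$, hence continuous for $x>0$. Finally, $\psi(0+)$ is positive
and solves $\ell=\ell^2$, so it equals one.
\end{proof}

\end{document}
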